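\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\def\reals{{\mathbb R}}
\def\xx{{\bf x}}

\begin{document}

\title{A Short Proof of the Nearly Quadratic Decision Tree Bound for $k$-SUM}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ezra and Sharir showed that $O(kn^2\log^2 n)$ linear queries suffice for $k$-SUM and for
$k$-linear degeneracy testing. We prove this bound, with one logarithm to spare, using only
Cramer's rule, binary search and the pigeonhole principle.
\end{abstract}

\section{Introduction}
\label{sec:intro}

\paragraph{Problem definition and the model.}
We consider two problems, each with an input $\xx=(x_1,\ldots,x_n)\in\reals^n$.
Throughout, $1\le k\le n$ and $n\ge 3$.

\begin{definition}[$k$-SUM]
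Determine whether $x_{i_1}+\cdots+x_{i_k}=0$ for some $i_1<\cdots<i_k$.
\end{definition}

\begin{definition}[$k$-linear degeneracy testing, $k$-LDT]
For fixed real numbers $a_0,\ldots,a_k$, determine whether
$a_0+a_1x_{i_1}+\cdots+a_kx_{i_k}=0$ for some $i_1<\cdots<i_k$.
\end{definition}

By a \emph{form} we mean an affine function on $\reals^n$. A \emph{linear query} names a
form $h$ and is told whether $h(\xx)$ is negative, zero or positive. A \emph{linear decision
tree} is a deterministic algorithm that has access to $\xx$ only through such queries.
Computation on the answers is free, and the \emph{depth} of the tree is the number of
queries in the worst case. Both problems specify in advance a finite set $H$ of forms, one
for each choice of indices, and ask whether some member of $H$ vanishes at $\xx$.

\paragraph{Previous work.}
For fixed $k$, queries that involve only $k$ variables cannot beat
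$\Omega(n^{\lceil k/2\rceil})$~\cite{Erickson}. With unrestricted queries, Meyer auf der
Heide~\cite{Meyer} and Meiser~\cite{Meiser} obtained depth polynomial in both $n$ and $k$,
and Cardinal, Iacono and Ooms~\cite{CIO} reduced it to roughly $n^3$. Ezra and
Sharir~\cite{ES16} then proved the bound $O(kn^2\log^2n)$ for both problems. They sample
hyperplanes, build the prism that contains $\xx$ in the vertical decomposition of the
sample, and use the theory of $\varepsilon$-cuttings to show that a constant fraction of $H$
can be discarded. Their later version~\cite{ES19} treats arbitrary hyperplanes with
$O(n^2\log|H|)$ queries.

The simplest proof that we know of in the literature is due to Kane, Lovett and
Moran~\cite{KLM}. It yields the stronger bound $O(kn\log^2n)$ for $k$-SUM, and it handles
$k$-LDT by passing to $kn+1$ dimensions. It has three stages. A pigeonhole count shows that
every large set of forms, once sorted by value, has a member whose sign can be inferred from
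the others. A symmetrization argument shows that sorting a random sample therefore settles
half of $H$ in expectation. Finally, double sampling and a count of the cells of an
arrangement give one sample that works for all inputs. For arbitrary hyperplanes, Hopkins,
Kane, Lovett and Mahajan~\cite{HKLM} obtained nearly optimal randomized trees, by a longer
argument based on isotropic position.

\paragraph{Our result.}
We give a self-contained proof of the following statement, which contains the main theorem
of~\cite{ES16}.

\begin{theorem}
\label{thm:main}
There is a linear decision tree of depth $O(n^2\log n)$ for $k$-SUM, and one of depth
$O(kn^2\log n)$ for $k$-LDT with arbitrary real coefficients. The constants of
proportionality are absolute.
\end{theorem}

The sampling proofs measure progress by the \emph{number} of forms that remain undecided.
We measure it by the \emph{size of their values} at $\xx$. One round of binary searches
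rules out every form whose value is not much smaller than the largest remaining one, and
subset sums of a short list of numbers can occupy only a few different orders of magnitude.
Of the three stages of~\cite{KLM}, only a pigeonhole count is left. There is no sample, so
there is no probability estimate and nothing to derandomize. Nor do we need a decomposition
of space or an assumption of general position.

The ingredients are known, and our contribution is their combination.
Lemma~\ref{lem:basis} is the classical maximum-determinant construction of an Auerbach
basis, or barycentric spanner~\cite{AK}. Lemma~\ref{lem:chain} is a variant of a lemma of
Goemans on geometrically decreasing subset sums (see~\cite{Radzik,GGJ}), and we prove it by
a count of the kind used in~\cite{KLM}. Binary search for a small box around the input goes
back to~\cite{Meyer}. Estimating a well-chosen basis against a reference value, in order to
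read off the signs of the large forms, is the inference step of~\cite{HKLM}. Treating a real
vector one scale at a time is in the spirit of Frank and Tardos~\cite{FT}.

\section{Preliminaries}
\label{sec:prelim}

We assume that the zero form is not in $H$, since otherwise the answer is always ``YES''.
The only other property of $H$ that we use is the following.
\begin{quote}
$(*)$ There is a list of forms $u_1,\ldots,u_N$, with $N\ge3$, such that every $h\in H$
equals $\sum_{j\in J}u_j$ for some $J\subseteq\{1,\ldots,N\}$.
\end{quote}
For $k$-SUM the list is $x_1,\ldots,x_n$, and $N=n$. The list for $k$-LDT is given at the
end of the proof.

\paragraph{Bases with small coefficients.}
The first lemma lets us estimate many forms by estimating a few of them.

\begin{lemma}
\label{lem:basis}
Every nonempty $S\subseteq H$ contains forms $b_1,\ldots,b_d$, with
$1\le d\le\min\{n+1,N\}$, such that each $h\in S$ can be written as
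$h=\sum_{i=1}^d c_i(h)\,b_i$ with all $|c_i(h)|\le1$.
\end{lemma}

\begin{proof}
Let $d$ be the dimension of the linear span of $S$. It is at most $n+1$, and at most $N$
by~$(*)$. Identify the span with $\reals^d$, and choose $b_1,\ldots,b_d\in S$ to maximize
$|\det(b_1,\ldots,b_d)|$. The maximum is positive, so these forms are a basis. By Cramer's
rule and maximality,
\[
|c_i(h)|=\frac{|\det(b_1,\ldots,b_{i-1},h,b_{i+1},\ldots,b_d)|}{|\det(b_1,\ldots,b_d)|}\le1 .
\qedhere
\]
\end{proof}

\paragraph{Rapidly decreasing sequences.}
The second lemma will bound the number of rounds.

\begin{lemma}
\label{lem:chain}
Let $T=3N$ and $\xx\in\reals^n$. There are no $h_1,\ldots,h_T\in H$ such that
\[
0<|h_{t+1}(\xx)|\le |h_t(\xx)|/N \qquad\text{for all } 1\le t<T .
\]
\end{lemma}

\begin{proof}
Suppose that there are. Consider the $N^T$ combinations $\sum_t\lambda_th_t$ with all
$\lambda_t\in\{0,\ldots,N-1\}$. By~$(*)$, each of them equals $\sum_j\mu_ju_j$ for some
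integers $0\le\mu_j\le(N-1)T$. Each $\mu_j$ has fewer than $3N^2\le N^3$ possible values, so
there are fewer than $N^{3N}=N^T$ possible results. Hence two of the combinations coincide.
Subtracting them gives $\sum_t\nu_th_t=0$, for integers $\nu_t$, not all zero, with
$|\nu_t|\le N-1$. If $s$ is the first index with $\nu_s\ne0$, then
\[
|h_s(\xx)|\;\le\;|\nu_sh_s(\xx)|\;=\;\Bigl|\sum_{t>s}\nu_th_t(\xx)\Bigr|
\;\le\;|h_s(\xx)|\sum_{j=1}^{T-s}\frac{N-1}{N^{j}}\;<\;|h_s(\xx)| ,
\]
a contradiction.
\end{proof}

\section{The Algorithm}
\label{sec:algorithm}

\subsection{Algorithm outline}

The algorithm keeps a set $S$ of candidates, initially $S=H$, and repeats the following
round. Ties are broken by any fixed rule.

\begin{description}
\item{(i)} Take $b_1,\ldots,b_d\in S$ as in Lemma~\ref{lem:basis}, and query the sign of
each $b_i(\xx)$. If one of them is zero, return ``YES''.

\item{(ii)} With $d-1$ comparisons, find a form $g\in\{b_1,\ldots,b_d\}$ for which
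$|g(\xx)|$ is largest. Call $g$ the \emph{pivot} of the round, and write $M=2dN$ and
$\delta=|g(\xx)|/M>0$.

\item{(iii)} For each $i$, find by binary search the integer $q_i\in[-M,M]$ with
$q_i\delta\le b_i(\xx)<(q_i+1)\delta$.

\item{(iv)} For each $h\in S$ put $e(h)=\sum_ic_i(h)\,q_i$, and delete $h$ from $S$ if
$|e(h)|>d$. If $S$ becomes empty, return ``NO''.
\end{description}

After step~(i) the signs of all the $b_i(\xx)$ are known, so each $|b_i(\xx)|$, and hence
also $\delta$, is the value at $\xx$ of a known form. The comparisons in steps~(ii)
and~(iii) are therefore linear queries; the numerical value of $\delta$ is never needed.
The choice of the basis and all of step~(iv) depend only on earlier answers, and cost nothing.

\paragraph{Algorithm correctness.}
Since all $|c_i(h)|\le1$, every $h\in S$ satisfies
\begin{equation}
\label{eq:estimate}
|h(\xx)-e(h)\delta|\;=\;\Bigl|\sum_{i=1}^d c_i(h)\bigl(b_i(\xx)-q_i\delta\bigr)\Bigr|
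\;\le\; d\delta .
\end{equation}
If $h$ is deleted then $|e(h)\delta|>d\delta$, so $h(\xx)\ne0$. Thus ``NO'' is returned only
when no member of $H$ vanishes at $\xx$. The answer ``YES'' is returned only when a
vanishing member has been found.

\paragraph{The query complexity.}
If $h$ survives a round with pivot $g$, then $|e(h)|\le d$, and \eqref{eq:estimate} gives
\[
|h(\xx)|\;\le\;2d\delta\;=\;|g(\xx)|/N .
\]
In particular this holds for the next pivot, if there is one. Pivots belong to $H$ and do
not vanish at $\xx$, so by Lemma~\ref{lem:chain} there are fewer than $3N$ of them. Every
round has a pivot unless it returns ``YES'', so the algorithm stops within $3N$ rounds.

A round makes at most $2d-1+d\lceil\log_2(4dN+1)\rceil$ queries. As $d\le\min\{n+1,N\}$,
this is at most $(n+1)(2\log_2N+6)$. The depth of the tree is therefore at most
\begin{equation}
\label{eq:depth}
6N(n+1)(\log_2N+3) .
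\end{equation}
For $k$-SUM we have $N=n$, and the depth is $O(n^2\log n)$.

\paragraph{The $k$-LDT problem.}
Take the list of the $N=kn$ forms $u_{i,j}=a_jx_i+a_0/k$, for $1\le i\le n$ and
$1\le j\le k$. Then
\[
a_0+a_1x_{i_1}+\cdots+a_kx_{i_k}=u_{i_1,1}+\cdots+u_{i_k,k},
\]
so $(*)$ holds. Since $N\le n^2$, the bound~\eqref{eq:depth} is $O(kn^2\log n)$.
Theorem~\ref{thm:main} is proved. \hfill$\Box$

\medskip
\noindent{\bf Remark:}
Every query is a linear combination of at most two members of $H$, that is, a generalized
comparison in the sense of~\cite{KLM-gen}. It thus involves at most $2k$ variables, as
in~\cite{KLM}, whereas a query in~\cite{ES16} may involve all $n$ of them.

\paragraph{Concluding remarks and open problems.}
The bound~\eqref{eq:depth} does not depend on $|H|$. Taking $H$ to be the set of all
nonempty subset sums of $x_1,\ldots,x_n$ gives depth $O(n^2\log n)$ for SUBSET-SUM, which
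matches the bound of~\cite{KLM}. On the other hand, our argument relies on~$(*)$, so it does
not recover the bounds of~\cite{ES19,HKLM} for arbitrary hyperplanes, and for small $k$ it
does not reach the nearly linear depth of~\cite{KLM}. The algorithm estimates a whole basis
afresh in each round. It would be interesting to know whether reusing these estimates can
give nearly linear depth with an equally short proof.

\end{document}
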